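\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ve}[1]{\mathbf{#1}}

\begin{document}

\title[Generalized Ricci flow and Bismut holonomy]
{The generalized Ricci flow and the holonomy of the Bismut connection}
\author{Claude}
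\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the holonomy groups of the two Bismut connections can neither
grow nor shrink along a complete generalized Ricci flow of bounded Bismut
curvature. No bound is imposed on the torsion or on the Riemannian curvature.
As a consequence, a solution which is pluriclosed, generalized K\"ahler, or
strong HKT at one time is so at all earlier and later times. The proof rests
on the fact that, for a suitable space-time connection, the Bismut curvature
satisfies exactly Hamilton's reaction-diffusion equation. This also bounds
the lifespan of a closed solution from below in terms of its initial Bismut
curvature alone.
\end{abstract}
\maketitle

\section{Introduction}

A family $(g(t),H(t))$ of Riemannian metrics and closed three-forms on a
connected manifold $M^n$ moves by the \emph{generalized Ricci flow} if
\begin{equation}\label{eq:grf}
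 \partial_t g=-2\Rc+\tfrac12H^2,\qquad \partial_tH=-dd^*H,
\end{equation}
where $H^2_{ij}=H_{ipq}H_{jpq}$. This is the one-loop renormalization group
flow of the sigma model with torsion; see \cite{OSW}, \cite{Streets}, and the
monograph \cite{GS}. For $H=0$ it is the Ricci flow, whose effect on holonomy
is completely understood.

\begin{theorem*}[Hamilton, Kotschwar, Cook--Kotschwar]
Along a complete Ricci flow of uniformly bounded curvature, the Riemannian
holonomy group is independent of time, up to isomorphism.
\end{theorem*}

Hamilton \cite{Hamilton4D}, \cite{HamiltonSing} showed that the restricted
group cannot grow, Kotschwar \cite{KHol} that it cannot shrink, and Cook and
Kotschwar \cite{CK} treated the full group.

When $H\neq0$, this statement fails in both directions of time (Example
\ref{ex:torus}). The special geometries associated with a pair $(g,H)$ are,
however, defined through the two \emph{Bismut connections}
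\[
 \langle\nabla^{\pm}_uv,w\rangle=\langle\nabla_uv,w\rangle\pm\tfrac12H(u,v,w),
\]
and it is their holonomy that one should ask about. Streets and Tian
\cite{ST1}, \cite{ST2} proved that pluriclosed and generalized K\"ahler
structures on closed manifolds persist forwards in time. These are reductions
of the Bismut holonomy to the unitary group, together with an integrability
condition. As far as we know, it has remained open whether an arbitrary
reduction persists, and whether the flow can create a reduction in finite
time. (The corresponding problem for the Chern connection under the
Chern--Ricci flows is studied by Liao \cite{Liao}.) We answer both questions.

Write $R^\pm$ and $\Rc^\pm$ for the curvature and Ricci tensors of
$\nabla^\pm$. Since $H$ is closed, $|R^+|=|R^-|$. Given a time $t_0$, let
$\iota^\pm_t:(TM,g(t_0))\to(TM,g(t))$ be the bundle isometries defined by the
linear ordinary differential equations
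\begin{equation}\label{eq:iota}
 \langle\partial_t\iota_t^\pm v,w\rangle_{g(t)}=\Rc^\pm(w,\iota_t^\pm v),
 \qquad \iota^\pm_{t_0}=\operatorname{Id}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $(g(t),H(t))$ be a smooth complete solution of \eqref{eq:grf} on
$M\times[0,T]$ with $\sup|R^+|<\infty$, and let $t_0\in[0,T]$. Then, for
either sign, the full holonomy groups satisfy
\[
 \Hol_x(\nabla^\pm(t))
 =\iota_t^\pm\circ\Hol_x(\nabla^\pm(t_0))\circ(\iota_t^\pm)^{-1}
\]
for all $(x,t)\in M\times[0,T]$.
\end{theorem}

Call $(g,H)$ \emph{pluriclosed} if there is an integrable orthogonal complex
structure which is $\nabla^+$-parallel, \emph{generalized K\"ahler} if there
is one for each of $\nabla^+$ and $\nabla^-$, and \emph{strong HKT} if there
is a quaternionic triple of them for $\nabla^+$.

\begin{corollary}\label{cor:structures}
In the setting of Theorem \ref{thm:main}, $\iota^\pm_t$ maps the
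$\nabla^\pm(t_0)$-parallel tensors isomorphically onto the
$\nabla^\pm(t)$-parallel tensors, and likewise for spinors if $M$ is spin.
If the solution is pluriclosed, generalized K\"ahler, or strong HKT at one
time, then it is so at every time in $[0,T]$.
\end{corollary}

Behind these results is an identity for the curvature. Regard $R=R^+$ as a
four-tensor whose first two arguments are differentiated with $\nabla^-$ and
whose last two are differentiated with $\nabla^+$. Let $\Delta$ be the
resulting Laplacian, and $D_t$ the time derivative defined in the same way by
$\iota^-$ and $\iota^+$ (see Section \ref{ssec:labels}).

\begin{theorem}\label{thm:curv}
Along any smooth solution of \eqref{eq:grf},
\begin{equation}\label{eq:curv}
 (D_t-\Delta)R_{jkab}=Q_{jkab}
 :=-R_{jkpq}R_{pqab}+2\left(R_{pjaq}R_{pkqb}-R_{pkaq}R_{pjqb}\right).
\end{equation}
\end{theorem}

The right side is Hamilton's expression $\Rm^2+\Rm^{\#}$ from
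\cite{Hamilton4D}, now applied to an operator which need not be symmetric.
The torsion does not appear in it. The estimates for \eqref{eq:grf} in
\cite{Streets} and \cite[Chapter 5]{GS} are phrased in terms of $\Rm$ and
$H$, both of which can be arbitrarily large when $R^+$ vanishes, as they are
on a small compact simple Lie group. Theorem \ref{thm:curv} allows them to be
replaced by $R^+$.

\begin{corollary}\label{cor:lifespan}
Let $(g(t),H(t))$ be a solution of \eqref{eq:grf} on a closed manifold, with
maximal interval of existence $[0,T)$. If $T<\infty$, then
\[
 \max_M|R^+|(\cdot,t)\geq\frac1{5(T-t)}\qquad\text{for all }t\in[0,T).
\]
In particular $T\geq(5\max_M|R^+|(\cdot,0))^{-1}$. If $T<\infty$ and
$(T-t)|R^+|$ is bounded, then so is $(T-t)(|\Rm|+|H|^2)$.
\end{corollary}

We obtain Theorem \ref{thm:main} from a statement about Lie algebras.
Replacing $H$ by $-H$ preserves \eqref{eq:grf} and exchanges the two
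connections, so it is enough to consider $\nabla^+$.

\begin{theorem}\label{thm:inf}
Let $(g(t),H(t))$ and $t_0$ be as in Theorem \ref{thm:main}. Suppose that
$\hh_0\subset\so(TM,g(t_0))$ is a $\nabla^+(t_0)$-parallel bundle of Lie
subalgebras which contains all the endomorphisms $R^+(v,w)$ at time $t_0$.
Then, for every $t\in[0,T]$, the one-form
\[
 (\iota^+_t)^{-1}\circ\nabla^+(t)\circ\iota^+_t-\nabla^+(t_0)
\]
takes its values in $\hh_0$.
\end{theorem}

After an example in Section \ref{sec:motivation}, we compute the evolution of
the Bismut connections in Section \ref{sec:evolution} and prove Theorem
\ref{thm:curv}. Section \ref{sec:estimates} contains derivative estimates
with constants independent of $H$, and the proof of Corollary
\ref{cor:lifespan}. In Section \ref{sec:system} we measure the failure of
Theorem \ref{thm:inf} by a solution of a mixed PDE-ODE system, and in Section
\ref{sec:unique} we show that this solution vanishes.

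The device of transporting a projection by an ordinary differential equation,
and coupling its derivative to the projected curvature, is due to Kotschwar
\cite{KHol}. The uniqueness argument is a variant of the logarithmic
convexity method of Agmon and Nirenberg \cite{AN}, which was applied to
PDE-ODE systems in \cite{KShort}. The system in \cite{KHol} also contains the
derivative of the curvature as a parabolic unknown. In our setting that would
introduce coefficients of size $|H|$, and we avoid it by modifying the
Dirichlet energy.

\section{Motivation: the choice of connection}\label{sec:motivation}

We first check that the Riemannian holonomy group can both shrink and grow
along \eqref{eq:grf}, even on a closed manifold.

\begin{example}[A torus which is flat for one instant]\label{ex:torus}
On $\mathbb{R}^4/(2\pi\mathbb{Z})^4$, consider the coframe
\[
 e^1=\cos z\,dx+\sin z\,dy,\quad e^2=-\sin z\,dx+\cos z\,dy,\quad
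 e^3=dz,\quad e^4=dw.
\]
It has the structure constants of $\mathfrak{e}(2)\oplus\mathbb{R}$. For
pairs with constant coefficients in this coframe, \eqref{eq:grf} is an
ordinary differential equation. Solve it for $|t|<\epsilon$ with the flat
metric $g(0)=\sum(e^i)^2$ and the closed form
$H(0)=e^1\wedge e^3\wedge e^4$. Then
$\partial_tg(0)=\operatorname{diag}(1,0,1,1)$, so $g_{11}\neq g_{22}$ for
small $t\neq0$. For a flat left-invariant metric, every $\ad_v$ restricts to
a skew map of the derived algebra \cite[Theorem 1.5]{Milnor}, and here this
forces $g_{11}=g_{22}$. Thus the restricted holonomy group of $g(t)$ is
trivial at $t=0$ and nontrivial at all other nearby times.
\end{example}

For the Bismut connections, the argument of Streets and Tian proceeds by
solving a separate flow of Hermitian metrics and identifying it with
\eqref{eq:grf} up to diffeomorphism. There are two obstacles to proving
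Theorem \ref{thm:main} in this way. We know of no analog of Berger's list
that would reduce the problem to a few geometries, and the auxiliary flows
cannot in general be solved backwards in time. We therefore work directly
with the connections.

\section{The evolution of the Bismut connections}\label{sec:evolution}

\subsection{Curvature identities}
Components refer to an orthonormal frame, repeated indices are summed, and
$|W|^2$ is the sum of the squares of all components of $W$. We set
\[
 R^\pm_{ijkl}=\big\langle\big([\nabla^\pm_{e_i},\nabla^\pm_{e_j}]
 -\nabla^\pm_{[e_i,e_j]}\big)e_k,e_l\big\rangle,\qquad
 \Rc^\pm_{jk}=R^\pm_{ijki},
\]
and abbreviate $R=R^+$ and $\rho=\Rc^+$. The symbol $\cyc$ denotes a cyclic
sum over three indices. The following facts are well known; see \cite{Bismut}
and \cite[Chapter 3]{GS}.

\begin{lemma}\label{lem:identities}
If $dH=0$, then $\rho=\Rc-\frac14H^2-\frac12d^*H$, and
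\begin{align}
 R^-_{ijkl}&=R_{klij},\qquad \Rc^-_{jk}=\rho_{kj},\label{eq:pair}\\
 \pm\nabla^\pm_iH_{jkl}&=\cyc_{jkl}R^\pm_{ijkl}.\label{eq:dH}
\end{align}
\end{lemma}
\begin{proof}
Expanding the definition of the curvature gives
\begin{equation}\label{eq:expand}
 R^\pm_{ijkl}=\Rm_{ijkl}\pm\tfrac12(\nabla_iH_{jkl}-\nabla_jH_{ikl})
 +\tfrac14(H_{ikp}H_{jlp}-H_{jkp}H_{ilp}).
\end{equation}
A trace yields the formula for $\rho$. The equation $dH=0$ says that
$\nabla_iH_{jkl}=\cyc_{jkl}\nabla_jH_{ikl}$. Hence the middle term of
\eqref{eq:expand} changes sign when $(i,j)$ and $(k,l)$ are exchanged. The
other two terms are unchanged, and \eqref{eq:pair} follows. With
$\sigma_{ijkl}=\cyc_{jkl}H_{ijp}H_{klp}$, both sides of \eqref{eq:dH} equal
$\pm\nabla_iH_{jkl}-\frac12\sigma_{ijkl}$.
\end{proof}

In terms of $\rho$, the flow \eqref{eq:grf} reads
\begin{equation}\label{eq:grf2}
 \partial_tg_{ab}=-\rho_{ab}-\rho_{ba},\qquad
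 \partial_tH_{abc}=\cyc_{abc}\nabla_a(\rho_{bc}-\rho_{cb}).
\end{equation}

\subsection{Two space-time connections}\label{ssec:labels}
Let $T^+$ and $T^-$ be two copies of the pull-back of $TM$ to space-time. We
extend $\nabla^\pm$ to a connection $D$ on $T^\pm$ by setting
\[
 \langle D_tv,w\rangle=\langle\partial_tv,w\rangle-\Rc^\pm(w,v).
\]
By \eqref{eq:grf2}, both connections are metric. Parallel transport in the
time direction is the map $\iota^\pm_t$ of \eqref{eq:iota}.

A \emph{labelled tensor} is a section of a tensor product of copies of $T^+$
and $T^-$, that is, a tensor with a sign attached to each index. The indices
of $R$ carry the labels $(-,-,+,+)$. \emph{An index created by spatial
differentiation is always labelled $-$.} We put $\Delta=D_iD_i$ and
$\Box=\partial_t-\Delta$. Since $H$ is skew, a divergence does not depend on
the label of the contracted index, and on functions $\Delta$ is the
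Laplace--Beltrami operator. For a labelled tensor $W$,
\begin{equation}\label{eq:bochner}
 \Box|W|^2=2\langle(D_t-\Delta)W,W\rangle-2|DW|^2.
\end{equation}

Let $E^\pm_j\in\so(T^\pm)$ be the curvature of $T^\pm$ evaluated on
$(\partial_t,e_j)$. We write $\Omega_{ij}$ and $\Ec_j$ for the derivations of
labelled tensors which act on $T^\pm$ by $R^\pm(e_i,e_j)$ and by $E_j^\pm$,
respectively. The torsion of $\nabla^-$ is $-H$, so the commutation rules are
\begin{align}
 D_iD_jW-D_jD_iW&=\Omega_{ij}W+H_{ijl}D_lW,\label{eq:comm}\\
 D_tD_jW-D_jD_tW&=\Ec_jW+\rho_{jl}D_lW.\label{eq:commt}
\end{align}

As usual, $V*W$ stands for a linear combination of contractions of
$V\otimes W$ with universal coefficients. The connection $D$ commutes with
the contraction of two indices of the same label. When it passes a
contraction of $W$ over two indices of opposite labels, $D_j$ produces an
extra term $H_j*W$, where $H_j=H(e_j,\cdot,\cdot)$, and $D_t$ produces an
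extra term $R*W$. It will matter that the index $j$ stays on $H$.

\subsection{The Yang--Mills equation}
Put $F_{ij}=R^+(e_i,e_j)\in\so(T^+)$, so that $F$ is $R$ with its last two
indices suppressed. Put also $E_j=E_j^+$ and
$E_{jab}=\langle E_je_a,e_b\rangle$.

The first identity below says that $\nabla^+$ moves by a Yang--Mills heat
flow. Related identities are familiar in supergravity \cite{BdR}, and, for the
pluriclosed flow, from work of Garcia-Fernandez, Jordan, and Streets
\cite{GJS}.

\begin{proposition}\label{prop:ym}
Along any solution of \eqref{eq:grf},
\begin{equation}\label{eq:ym}
 E_j=D_iF_{ij},\qquad \langle E^-_be_k,e_l\rangle=D_aR_{klab}.
\end{equation}
Moreover, if the indices of $H$ are labelled $(+,+,+)$, then
\begin{equation}\label{eq:dtH}
 D_tH_{abc}=\cyc_{abc}E_{abc}.
\end{equation}
\end{proposition}
\begin{proof}
Let $h=\partial_tg$. The usual formula for the variation of the Levi-Civita
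connection and \eqref{eq:grf2} give
\begin{align*}
 \langle(\partial_t\nabla^+)_je_a,e_b\rangle
 &=\tfrac12(\nabla_jh_{ab}+\nabla_ah_{jb}-\nabla_bh_{ja})
   +\tfrac12\partial_tH_{jab}-\tfrac12H_{jap}h_{pb}\\
 &=-\nabla_j\rho_{ba}-\nabla_a\rho_{jb}+\nabla_b\rho_{ja}
   +\tfrac12H_{jap}(\rho_{pb}+\rho_{bp}).
\end{align*}
By the definition of $D_t$, we obtain $E_{jab}$ by adding to this
\[
 \nabla^+_j\rho_{ba}=\nabla_j\rho_{ba}-\tfrac12H_{jbp}\rho_{pa}
 -\tfrac12H_{jap}\rho_{bp}.
\]
Therefore
\begin{equation}\label{eq:E}
 E_{jab}=\nabla_b\rho_{ja}-\nabla_a\rho_{jb}
 +\tfrac12H_{jap}\rho_{pb}-\tfrac12H_{jbp}\rho_{pa}.
\end{equation}
The cyclic sum of the right side is
$\partial_tH_{jab}+\cyc_{jab}H_{jap}\rho_{pb}=D_tH_{jab}$, which proves
\eqref{eq:dtH}.

Let $\widehat\nabla$ act by $\nabla^-$ on the first two indices of $R$ and on
the first index of $\rho$, and by the Levi-Civita connection on the others.
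Then \eqref{eq:E} says that
$E_{jab}=\widehat\nabla_b\rho_{ja}-\widehat\nabla_a\rho_{jb}$. In view of
\eqref{eq:pair}, the differential Bianchi identity for the connection
$\nabla^-$ is
\[
 \widehat\nabla_cR_{ijab}+\widehat\nabla_aR_{ijbc}+\widehat\nabla_bR_{ijca}=0.
\]
Contract $c$ with $i$. The second and third terms become
\[
 \widehat\nabla_a\rho_{jb}+\tfrac12H_{aip}R_{pjbi}
 \qquad\text{and}\qquad
 -\widehat\nabla_b\rho_{ja}+\tfrac12H_{bip}R_{pjia}.
\]
Exchanging the names of $i$ and $p$ in the terms containing $H$, we find
\[
 E_{jab}=\widehat\nabla_iR_{ijab}-\tfrac12H_{iap}R_{ijpb}
 -\tfrac12H_{ibp}R_{ijap}=D_iR_{ijab}.
\]
The formula for $E^-$ follows by replacing $H$ with $-H$ and using
\eqref{eq:pair}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curv}}
In this computation the indices of $H$ are labelled $(-,-,-)$. Lemma
\ref{lem:identities} then gives
\begin{equation}\label{eq:DH}
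 D_iH_{jkl}=-(R_{klij}+R_{ljik}+R_{jkil}),\qquad
 D_iH_{ijl}=\rho_{jl}-\rho_{lj}.
\end{equation}
The Bianchi identity for the space-time connection on $T^+$ has the two
components
\begin{gather}
 D_tF_{jk}=D_jE_k-D_kE_j-H_{jkl}E_l+\rho_{jl}F_{lk}-\rho_{kl}F_{lj},
 \label{eq:bianchit}\\
 \cyc_{ijk}\left(D_iF_{jk}-H_{ijl}F_{lk}\right)=0.\label{eq:bianchix}
\end{gather}
Here the terms containing $H$ come from the torsion of $\nabla^-$, and those
containing $\rho$ from the action of $D_t$ on the indices $j$ and $k$.
Applying $D_i$ to \eqref{eq:bianchix} yields
\begin{equation}\label{eq:lapF}
 \Delta F_{jk}=S_{jk}-S_{kj}+D_i(H_{jkl}F_{li}),\qquad
 S_{jk}:=D_iD_jF_{ik}+D_i(H_{ijl}F_{lk}).
\end{equation}
By \eqref{eq:comm} and \eqref{eq:ym},
\[
 S_{jk}=D_jE_k+(\Omega_{ij}F)_{ik}+(D_iH_{ijl})F_{lk}
 +H_{ijl}(D_lF_{ik}+D_iF_{lk}).
\]
The last term vanishes because $H$ is skew in $i$ and $l$. By
\eqref{eq:pair},
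\[
 (\Omega_{ij}F)_{ik}=[F_{ij},F_{ik}]+\rho_{lj}F_{lk}-R_{klij}F_{il}.
\]
Using \eqref{eq:DH}, we arrive at
\begin{align*}
 S_{jk}&=D_jE_k+[F_{ij},F_{ik}]+\rho_{jl}F_{lk}-R_{klij}F_{il},\\
 D_i(H_{jkl}F_{li})&=-H_{jkl}E_l+(R_{klij}+R_{ljik}+R_{jkil})F_{il}.
\end{align*}
When these are inserted in \eqref{eq:lapF}, the terms $R_{klij}F_{il}$ and
$R_{ljik}F_{il}$ cancel. Comparison with \eqref{eq:bianchit} leaves
\begin{equation}\label{eq:Fevol}
 (D_t-\Delta)F_{jk}=-R_{jkil}F_{il}-2[F_{ij},F_{ik}],
\end{equation}
and this is \eqref{eq:curv}.\qed

\begin{remark}
As a check, take a round three-sphere of sectional curvature $k$ with
$H=\phi\,dV$. Then $R$ is $\kappa=k-\phi^2/4$ times the tensor of constant
curvature one, and \eqref{eq:grf} gives
$\dot\kappa=4\kappa^2-2\phi^2\kappa$. The first term is $Q$. The second is
$\Delta R$, which does not vanish, because the identity map $T^-\to T^+$ is
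not parallel.
\end{remark}

\section{Estimates independent of the torsion}\label{sec:estimates}

The purpose of this section is to prove the following version of Shi's
estimates \cite{Shi}. Throughout the section, $C$ depends only on $n$ unless
we say otherwise.

\begin{proposition}\label{prop:shi}
If $(g(t),H(t))$ is a complete solution of \eqref{eq:grf} on $M\times[0,T]$
with $|R|\leq K$, where $K>0$, then for $0<t\leq T$,
\[
 |DR|\leq CK\big(t^{-1/2}+K^{1/2}\big),\qquad
 |D_tR|\leq CK\big(t^{-1}+K\big).
\]
\end{proposition}

\subsection{Differential inequalities}
The torsion reappears when \eqref{eq:curv} is differentiated. It can be
absorbed because, by \eqref{eq:comm}, its contraction with the derivative
index of $DR$ satisfies
\begin{equation}\label{eq:absorb}
 |H_{pqj}D_jR|\leq 2|D^2R|+C|R|^2.
\end{equation}

\begin{lemma}\label{lem:ineq}
Let $G=D_tR$. Then $|G|\leq C(|D^2R|+|R|^2)$, and
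\begin{align}
 \Box|R|^2&\leq-2|DR|^2+10|R|^3,\label{eq:i0}\\
 \Box|DR|^2&\leq-|D^2R|^2+C|R||DR|^2+C|R|^4,\label{eq:i1}\\
 |(D_t-\Delta)G|&\leq C\left(|R||D^2R|+|DR|^2+|R|^3\right).\label{eq:i2}
\end{align}
\end{lemma}
\begin{proof}
Each of the three contractions in $Q$ is a product of two $n^2\times n^2$
matrices of norm $|R|$. So $|Q|\leq5|R|^2$, which gives the bound on $G$ and,
with \eqref{eq:bochner}, the inequality \eqref{eq:i0}.

Two applications of \eqref{eq:comm} show that
\begin{align*}
 \Delta D_jR&=D_j\Delta R+(\Omega_{ij}DR)_i+D_i(\Omega_{ij}R)
 +(D_iH_{ijl})D_lR\\
 &\qquad+H_{ijl}(D_iD_lR+D_lD_iR),
\end{align*}
and the last term is zero. Together with \eqref{eq:commt} and \eqref{eq:DH},
this gives
\[
 (D_t-\Delta)D_jR=D_jQ+R*DR+(\Ec_j-D_i\Omega_{ij})R.
\]
By \eqref{eq:ym}, the operator $\Ec_j-D_i\Omega_{ij}$ vanishes on $T^+$. On
$T^-$, its two terms are the divergences of $R^-$ with the index $j$ labelled
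$+$ and $-$, respectively, so their difference has the form $H_j*R$. Also
$D_jQ=R*DR+H_j*R*R$. Thus
\[
 (D_t-\Delta)D_jR=R*DR+H_j*R*R.
\]
By \eqref{eq:absorb}, the inner product of the last term with $D_jR$ is at
most $C|R|^2(|D^2R|+|R|^2)$. Now \eqref{eq:i1} follows from
\eqref{eq:bochner} and Young's inequality.

Finally, $(D_t-\Delta)G=D_tQ+[D_t,\Delta]R$, where $D_tQ=R*G+R*R*R$. Applying
\eqref{eq:commt} twice, and using \eqref{eq:ym}, we have
\[
 [D_t,\Delta]R=R*D^2R+DR*DR+(D_i\rho_{il})D_lR+(D_i\Ec_i)R,
\]
with both indices of $\rho$ labelled $-$. We estimate the last two terms.

The trace of \eqref{eq:E} reads
$\nabla_i\rho_{il}=E_{ili}+\nabla_l\rho_{ii}+H_l*R$. Moreover
$D_i\rho_{il}=\nabla_i\rho_{il}+H_l*R$ and
$\nabla_l\rho_{ii}=D_lR_{piip}+H_l*R$. Hence $D_i\rho_{il}$ is a sum of
contractions of $DR$ and of terms $H_l*R$, and \eqref{eq:absorb} bounds
$(D_i\rho_{il})D_lR$ by the right side of \eqref{eq:i2}.

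By \eqref{eq:ym}, the divergence of $E^+$ is a contraction of $D^2R$. The
divergence of $E^-$ differs from $D_bD_aR_{klab}$ by a multiple of
$H_{abp}D_pR_{klab}$. So \eqref{eq:absorb} bounds $(D_i\Ec_i)R$ in the same
way.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:shi} and Corollary
\ref{cor:lifespan}}
We use Shi's product argument in the following form.

\begin{lemma}\label{lem:bernstein}
Consider a complete solution on $M\times[s,1]$, $0\leq s<1$, with $|R|\leq1$.
Suppose that $A$ and $B$ are smooth labelled tensors and that, for some
$\Gamma\geq1$,
\begin{align*}
 |A|^2&\leq\Gamma, & \Box|A|^2&\leq-|DA|^2+\Gamma,\\
 |B|^2&\leq\Gamma(1+|DA|^2), & \Box|B|^2&\leq-|DB|^2+\Gamma(1+|DA|^2).
\end{align*}
Then $|B|^2\leq C(n,\Gamma)/(t-s)$.
\end{lemma}
\begin{proof}
Here the constants may depend on $\Gamma$. Let
$\Phi=(32\Gamma+|A|^2)(66\Gamma^2+|B|^2)$. The gradient term in $\Box\Phi$ is
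at most
\[
 8|A||B||DA||DB|\leq\tfrac12|DA|^2|B|^2+32\Gamma|DB|^2.
\]
Consequently, for some $c>0$,
\[
 \Box\Phi\leq-\tfrac12|DA|^2(66\Gamma^2+|B|^2)+C(1+|B|^2)\leq-c\Phi^2+C.
\]

Since $H^2\geq0$, Lemma \ref{lem:identities} gives $\Rc\geq-Cg$. Also
$|\partial_tg|\leq C$. So the $g(t)$-distance $d$ from a point $x_0$
satisfies $\Box d\geq-C$ in the barrier sense where $1\leq d\leq2$. Composing
$d$ with a suitable nonincreasing function, we obtain a cutoff $\chi$, equal
to $1$ for $d\leq1$ and to $0$ for $d\geq2$, with $\Box\chi\leq C$ and
$|\nabla\chi|^2\leq C\chi$. At a positive maximum of $\Psi=(t-s)\chi\Phi$, we
then have $c\Psi^2\leq C\Psi+C$. Thus $\Psi\leq C$, and $x_0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shi}]
The flow is invariant under multiplying $g$, $H$, and $t$ by the same
positive constant. Rescale the interval of length $\min\{t,K^{-1}\}$ ending
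at $t$ to $[0,1]$. It then suffices to show that $|R|\leq K\leq1$ on $[0,1]$
implies $|DR|+|G|\leq CK$ at time $1$.

By \eqref{eq:i0} and \eqref{eq:i1}, Lemma \ref{lem:bernstein} applies on
$[0,1]$ with $A=R/K$ and $B=DR/K$. So $|DR|\leq CK$ on $[1/2,1]$. By Lemma
\ref{lem:ineq} and \eqref{eq:bochner}, it now applies on $[1/2,1]$ with
$A=DR/K$ and $B=G/K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lifespan}]
We use the standard fact that a solution on a closed manifold extends past a
finite time up to which $|\Rm|$ and $|H|$ remain bounded
\cite[Chapter 5]{GS}. By \eqref{eq:dtH} and \eqref{eq:ym}, and by
\eqref{eq:dH} and \eqref{eq:expand},
\begin{equation}\label{eq:Hcontrol}
 \big|\partial_t|H|\big|\leq C|DR|,\qquad |\Rm|\leq C(|R|+|H|^2).
\end{equation}

Let $m(t)=\max_M|R|$. By \eqref{eq:i0} and the maximum principle,
$m(t)\leq m(s)/(1-5m(s)(t-s))$ for $t\geq s$, as long as the denominator is
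positive. If $5m(s)(T-s)<1$ for some $s$, then $m$ is bounded on $[0,T)$.
Proposition \ref{prop:shi} and \eqref{eq:Hcontrol} then bound $|H|$ and
$|\Rm|$, contradicting the maximality of $T$.

If $(T-t)m(t)$ is bounded, apply Proposition \ref{prop:shi} on $[2t-T,t]$ for
$t\geq T/2$. This shows that $(T-t)^{3/2}|DR|$ is bounded, and the last
assertion follows by integrating \eqref{eq:Hcontrol}.
\end{proof}

\section{A PDE-ODE system for the reduction}\label{sec:system}

From now on we assume the hypotheses of Theorem \ref{thm:inf}, and constants
may depend on $n$, $T$, and $\sup|R|$. Let
\[
 \hh=\iota_t^+\circ\hh_0\circ(\iota_t^+)^{-1}\subset\so(T^+),
\]
and let $\pi$ be the orthogonal projection of $\so(T^+)$ onto $\hh^\perp$. By
construction, $D_t\pi=0$ and the fibers of $\hh$ are subalgebras.

If $a\in\hh$, then $\ad_a$ is skew and preserves $\hh$, so it commutes with
$\pi$. It follows that, for all $a,b\in\so(T^+)$,
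\begin{equation}\label{eq:lie}
 |[\ad_a,\pi]|\leq C|\pi a|,\qquad
 |\pi[a,b]|\leq C\left(|\pi a||b|+|a||\pi b|\right).
\end{equation}
Define
\[
 X=\pi F,\qquad Y_j=D_j\pi,\qquad Z_j=\pi D_jF,
\]
and write $\dv Z=D_jZ_j$. The hypotheses on $\hh_0$ say that $X$ and $Y$
vanish at $t=t_0$. By the product rule and \eqref{eq:ym},
\begin{equation}\label{eq:XZ}
 D_jX=Z_j+Y_j(F),\qquad |\pi E|\leq C|Z|.
\end{equation}

\begin{proposition}\label{prop:system}
On $M\times(0,T]$,
\begin{align}
 |D_tX-\dv Z|&\leq C\big(|X|+t^{-1/2}|Y|\big),\label{eq:s1}\\
 |D_tY|&\leq C\big(|Y|+|Z|\big),\label{eq:s2}\\
 |D_tZ-DD_tX|&\leq Ct^{-1}\big(|X|+|Y|+|Z|\big).\label{eq:s3}
\end{align}
The tensors $X$ and $Y$ are bounded on $M\times[0,T]$. For each $\delta>0$,
the tensors $Z$, $DX$, $D_tX$, $D_tY$, and $\dv Z$ are bounded on
$M\times[\delta,T]$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:shi}, $|DF|+|E^\pm|\leq Ct^{-1/2}$ and
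$|D_tF|\leq Ct^{-1}$. Applying $\pi$ to \eqref{eq:Fevol} gives
\[
 D_tX_{jk}=(\dv Z)_{jk}-Y_i(D_iF_{jk})-R_{jkil}X_{il}-2\pi[F_{ij},F_{ik}].
\]
Applying \eqref{eq:commt} to $\pi$ and to $F$ gives
\begin{align*}
 D_tY_j&=[\ad_{E_j},\pi]+\rho_{jl}Y_l,\\
 D_tZ_j&=D_jD_tX-Y_j(D_tF)+\rho_{jl}Z_l+\pi[E_j,F]+E^-_j\cdot X,
\end{align*}
where $E_j^-$ acts on the two form indices of $X$. The three inequalities now
follow from \eqref{eq:lie} and \eqref{eq:XZ}.

The bounds on $X$, $Z$, and $D_tX=\pi D_tF$ are immediate. Since
$|Z|\leq Ct^{-1/2}$ is integrable in time and $Y(t_0)=0$, Gronwall's
inequality and \eqref{eq:s2} bound $Y$. The remaining bounds follow from
\eqref{eq:XZ}, \eqref{eq:s1}, and \eqref{eq:s2}.
\end{proof}

\section{Forwards and backwards uniqueness for the system}\label{sec:unique}

\begin{proposition}\label{prop:vanish}
The tensors $X$ and $Y$ vanish on $M\times[0,T]$.
\end{proposition}
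\begin{proof}
The metrics $g(t)$ are uniformly equivalent and have Ricci curvature bounded
below. Let $r$ be the $g(0)$-distance from a fixed point. By volume
comparison, we can fix $L$ so that the measures $d\mu=e^{-Lr}dV_{g(t)}$ are
finite. We have $|\nabla r|\leq C$ almost everywhere and
$|\partial_t\,d\mu|\leq C\,d\mu$. Denote the inner product and norm of
$L^2(d\mu)$ by $(\cdot,\cdot)$ and $\|\cdot\|$, and put
$\dv_\mu Z=\dv Z-L(\nabla_jr)Z_j$.

Let $q$ be the section of the same bundle as $Y$ defined by
$\langle q,Y'\rangle=\langle Y'_j(F),Z_j\rangle$ for all $Y'$, so that
$|q|\leq C|Z|$. Set
\begin{gather*}
 \ve u=X\oplus Y,\qquad \ve p=\dv_\mu Z\oplus q,\qquad
 \ve e=D_t\ve u-\ve p,\\
 I(t)=\|\ve u\|^2,\qquad P(t)=\|Z\|^2.
\end{gather*}
The function $I$ is continuous on $[0,T]$ by dominated convergence, and
$I(t_0)=0$. By \eqref{eq:s1} and \eqref{eq:s2},
\begin{equation}\label{eq:err}
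 \|\ve e\|\leq C\big(P^{1/2}+t^{-1/2}I^{1/2}\big).
\end{equation}

We claim that $I$ and $P$ are Lipschitz on each $[\delta,T]$ and that, almost
everywhere there,
\begin{align}
 (\ve u,\ve p)&=-P,\label{eq:e1}\\
 |I'-2(\ve u,\ve p+\ve e)|&\leq CI,\label{eq:e2}\\
 |P'+2(\ve p,\ve p+\ve e)|&\leq C_\delta(I+P).\label{eq:e3}
\end{align}
For \eqref{eq:e1}, integrate by parts and use \eqref{eq:XZ}:
\[
 (\ve u,\ve p)=-(DX,Z)+(Y(F),Z)=-\|Z\|^2.
\]
Differentiation under the integral gives \eqref{eq:e2}. For \eqref{eq:e3},
the inequality \eqref{eq:s3} and an integration by parts give
\[
 |P'+2(\dv_\mu Z,D_tX)|\leq C_\delta(I+P),
\]
while $|(q,D_tY)|\leq C(I+P)$ by \eqref{eq:s2}. To justify these steps when
$M$ is not compact, insert a time-independent cutoff $\chi(r/k)$, integrate
by parts, and, for \eqref{eq:e2} and \eqref{eq:e3}, integrate in time. All
the resulting integrands are bounded, by Proposition \ref{prop:system}, and
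those containing the gradient of the cutoff are $O(1/k)$. Since $\mu$ is
finite, we may let $k\to\infty$.

\emph{Forwards in time.} By \eqref{eq:err}, \eqref{eq:e1}, and \eqref{eq:e2},
\[
 I'\leq-2P+CI^{1/2}P^{1/2}+Ct^{-1/2}I\leq Ct^{-1/2}I.
\]
The coefficient is integrable on $(0,T]$, so $I=0$ on $[t_0,T]$. This
includes the case $t_0=0$.

\emph{Backwards in time.} Suppose that $I(\delta)>0$ for some
$\delta\in(0,t_0)$, and let $t_1\in(\delta,t_0]$ be the first zero of $I$
after $\delta$. On $[\delta,t_1)$, put $N=P/I$ and
$\ve m=\ve p+\frac12\ve e$. By \eqref{eq:e1}--\eqref{eq:e3},
\begin{align*}
 I^2N'&\leq-2(\ve p,\ve p+\ve e)I+2(\ve u,\ve p)(\ve u,\ve p+\ve e)
   +C_\delta I(I+P)\\
 &=-2\big(\|\ve m\|^2I-(\ve u,\ve m)^2\big)
   +\tfrac12\big(\|\ve e\|^2I-(\ve u,\ve e)^2\big)+C_\delta I(I+P).
\end{align*}
The first term is nonpositive by the Cauchy--Schwarz inequality, and the
second is controlled by \eqref{eq:err}. Hence $N'\leq C_\delta(1+N)$, and $N$
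is bounded on $[\delta,t_1)$. But \eqref{eq:err}, \eqref{eq:e1}, and
\eqref{eq:e2} also give $(\log I)'\geq-C_\delta(1+N)$. So $\log I$ is bounded
below on $[\delta,t_1)$, which contradicts $I(t_1)=0$. Thus $I=0$ on
$(0,t_0]$, and at $t=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
By Proposition \ref{prop:vanish} and \eqref{eq:XZ}, $Z=0$ and $\pi E=0$. The
connections $\nabla^t=(\iota^+_t)^{-1}\circ\nabla^+(t)\circ\iota^+_t$ satisfy
\[
 \partial_t\nabla^t=(\iota^+_t)^{-1}\circ E\circ\iota^+_t,
\]
since $\iota_t^+$ is parallel transport for $D_t$. The right side takes its
values in the fixed bundle $\hh_0$. Integrating from $t_0$ to $t$ proves the
theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal P$ be the holonomy bundle of $\nabla^+(t_0)$ through an
orthonormal frame at $x$. It is a principal subbundle of the frame bundle
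with structure group $\Hol_x(\nabla^+(t_0))$, and $\nabla^+(t_0)$ reduces to
it \cite[Section II.7]{KN}. Its adjoint bundle $\hh_0$ is therefore parallel
and contains the values of the curvature. By Theorem \ref{thm:inf},
$\nabla^t$ differs from $\nabla^+(t_0)$ by a one-form with values in this
adjoint bundle, so $\nabla^t$ reduces to $\mathcal P$ as well. Thus
\[
 (\iota_t^+)^{-1}\circ\Hol_x(\nabla^+(t))\circ\iota_t^+
 =\Hol_x(\nabla^t)\subset\Hol_x(\nabla^+(t_0)).
\]
Exchanging the roles of $t$ and $t_0$ replaces $\iota_t^+$ by its inverse and
gives the opposite inclusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:structures}]
The holonomy algebra annihilates every parallel tensor and spinor. By Theorem
\ref{thm:inf}, those which are parallel for $\nabla^+(t_0)$ are then parallel
for $\nabla^t$. The first assertion follows by exchanging $t$ and $t_0$. (The
spin structure is carried along by $\iota_t^+$.)

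Let $J_0$ be an orthogonal almost complex structure which is parallel for
$\nabla^+(t_0)$, and let $J=\iota^+_t\circ J_0\circ(\iota^+_t)^{-1}$. Then
$J$ is orthogonal and is parallel in both space and time. If $v$ and $w$ are
vector fields of type $(1,0)$, so is $\nabla^+_vw-\nabla^+_wv$, and
\[
 [v,w]=\nabla^+_vw-\nabla^+_wv-H(v,w,\cdot)^\sharp.
\]
Hence $J(t)$ is integrable exactly when $H^{3,0}(t)=0$.

Since $J$ is parallel in space-time, each $E_a$ commutes with it. That is,
$E_{abc}$ has type $(1,1)$ in its last two indices. The right side of
\eqref{eq:dtH} therefore has no $(3,0)$-part, and $D_tH^{3,0}=0$. It follows
that $J(t)$ is integrable for all $t$ if $J_0$ is.

This settles the pluriclosed case. The generalized K\"ahler case follows by
applying the argument to both connections, and the strong HKT case by
applying it to each member of the triple, since conjugation by $\iota_t^+$
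preserves the quaternion relations.
\end{proof}

\end{document}
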